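\documentclass[12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\Bra}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Diffusive leakage from arbitrary material sets: rough flows and sharp remainders}
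\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend and sharpen the leakage law
$\sqrt{\eps/\pi}\,\ol A(\partial S)+o(\sqrt\eps)$, proved by Schilling, Karrasch
\& Junge (2021) for smooth material sets $S$ and smooth time-dependent diffusions
of small diffusivity $\eps$. Here $\ol A$ is area in the geometry of mixing. We
prove the law for all sets of finite perimeter and for measurable diffusion
tensors, provided the reduced boundary consists almost everywhere of Lebesgue
points. It thus holds for all $C^1$ flows. For Lipschitz flows it can fail, but
survives as a lower bound. For $C^\alpha$ tensors, $0<\alpha\le2$, the geometry
of mixing predicts the leakage with the optimal relative error
$O(\eps^{\alpha/2})$, uniformly over all measurable sets away from the boundary
of the domain. For smooth data there is a complete expansion in odd powers of
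$\sqrt\eps$, and we compute the coefficient of $\eps^{3/2}$. As an application,
maximally coherent sets converge, along subsequences, to isoperimetric sets.
\end{abstract}

\section{Motivation}

A weakly diffusive scalar $u$ carried by a divergence-free velocity field $V$
obeys
\begin{equation}\label{eq:ADE}
\partial_t u+V\cdot\nabla u=\eps\Delta u\,.
\end{equation}
In the coordinates given by the flow map $\Phi_0^t$, material sets are at rest
and \eqref{eq:ADE} becomes $\partial_tu=\eps\Delta_tu$, where $\Delta_t$ is the
Laplacian of the pullback metric $g_t$. If $u$ starts as the indicator function
of a set $S$, we call the amount found outside $S$ at time $1$ the
\emph{leakage} $T_\eps(S)$. Schilling, Karrasch and Junge \cite[Thm.~1]{SKJ}
proved that
\begin{equation}\label{eq:SKJ}
T_\eps(S)=\sqrt{\frac\eps\pi}\int_{\partial S}\dd\ol A+o(\sqrt\eps)\,,
\qquad\eps\to0\,,
\end{equation}
where $\dd\ol A$ is the area form of the \emph{geometry of mixing} \cite{KK}.
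They assume that $g_t$ and $\partial S$ are smooth and that $S$ avoids the
boundary of the domain. This leaves three questions. For which sets and flows
does \eqref{eq:SKJ} hold? How large is the error? And what can be said uniformly
in $S$, as one needs when searching for the sets that leak least?

For time-independent diffusions much is known. The leading term for sets of
finite perimeter was found in \cite{Ledoux,MPPP} on $\R^n$, and in \cite{AMPP}
for regular coefficients on domains; see \cite{MMS} for a qualitative version in
metric spaces. For $\Gamma$-convergence see \cite{EO,LL}. Smooth sets admit a
complete expansion \cite{BG}, whose term of order $\eps^{3/2}$ is studied in
\cite{AMM,BG,ARR}. In the time-dependent case, the averaging results of
\cite{HKK,KS} concern smooth initial data or leading singular values. For
indicator functions we know of no result beyond \eqref{eq:SKJ}.

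We address the three questions in the time-dependent case.
Theorem~\ref{thm:leading} extends \eqref{eq:SKJ} to rough sets, which may reach
the boundary, and to rough metrics. Theorem~\ref{thm:uniform} compares $T_\eps$
with the leakage $\ol T_\eps$ of the time-averaged equation. For smooth metrics
on a closed manifold it reads
\[
T_\eps(S)=\bigl(1+O(\eps)\bigr)\,\ol T_\eps(S)
\qquad\text{uniformly over all measurable }S\,.
\]
Theorem~\ref{thm:next} shows that the error in \eqref{eq:SKJ} is $O(\eps^{3/2})$
and identifies its coefficient, which is the first one that the geometry of
mixing does not determine. Proposition~\ref{prop:sharp} shows that the rates are
optimal and that the main remaining hypotheses cannot be dropped.

\section{Mathematical setting}

Let $M$ be a smooth, compact, connected $n$-manifold, whose boundary is smooth or
empty, with a smooth volume form $\omega$. Integrals over $M$ and the inner
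product $\Bra{\cdot,\cdot}$ refer to $\omega$. We fix a smooth reference metric
with volume form $\omega$, norm $\abs\cdot$ and Hausdorff measure $\Hm$. Given
metrics $(g_t)_{t\in[0,1]}$, we put
\[
a_t\coloneqq g_t^{-1},\qquad \abs\xi_t^2\coloneqq a_t(\xi,\xi),\qquad
\Delta_tf\coloneqq\divergence_\omega(a_t\,\dd f)\,.
\]
Our only standing hypothesis is the following.

\begin{assumption}\label{ass}
The map $(t,x)\mapsto a_t(x)$ is Borel measurable, and there is $\Lambda\ge1$ with
$\Lambda^{-1}\abs\xi^2\le\abs\xi_t^2\le\Lambda\abs\xi^2$ for all $t$ and all
$\xi\in T^*M$.
\end{assumption}

Let $P_t^\eps$ be the time-$t$ solution operator of
\begin{equation}\label{eq:lade}
\partial_tu=\eps\Delta_tu
\end{equation}
in the weak sense, with homogeneous Dirichlet or Neumann conditions (see
Appendix~\ref{sec:parabolic}). We count $\partial M=\varnothing$ as a Neumann
case. With $P^\eps\coloneqq P_1^\eps$ and $S^c\coloneqq M\setminus S$, the leakage
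is $T_\eps(S)\coloneqq\Bra{P^\eps\one_S,\one_{S^c}}$.

We use the following notions of regularity.
\begin{enumerate}[(i)]
\item A point $w\in\mathring M$ is a \emph{Lebesgue point} if, in a chart,
\[
r^{-n}\int_{B_r(w)}\int_0^1\abs{a_t(x)-a_t(w)}\,\dd t\,\dd x\to0\,,\qquad r\to0\,.
\]
Almost every point is one. If each $g_t$ is continuous, all interior points are.
\item The family is \emph{of class $C^\alpha$} if the $a_t$ are bounded, uniformly
in $t$, in $C^{0,\alpha}$ (for $0<\alpha\le1$) or in $C^{1,\alpha-1}$ (for
$1<\alpha\le2$). It is \emph{smooth} if it is smooth in $(t,x)$.
\item The family \emph{comes from a Lipschitz flow} if $g_t$ is the pullback of the
reference metric by $\Phi_0^t$, where $V\in L^\infty(0,1;W^{1,\infty})$ is
divergence-free and tangent to $\partial M$. The maps $\Phi_0^t$ are then
volume-preserving and uniformly bi-Lipschitz. Hence Assumption~\ref{ass} holds
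after a modification on a null set, and composition with $\Phi_0^t$ turns weak
solutions of \eqref{eq:ADE} into those of \eqref{eq:lade}.
\end{enumerate}

\section{The geometry of mixing}

The geometry of mixing \cite{KK} is the weighted manifold $(M,\ol g,\omega)$ with
$\ol g^{-1}=\ol a\coloneqq\int_0^1a_t\,\dd t$. Its Laplacian $\ol\Delta$ is the
dynamic Laplacian of \cite{Froyland}. Keeping the type of boundary condition, we
set
\[
\ol P^\eps\coloneqq\exp(\eps\ol\Delta)\,,\qquad
\ol T_\eps(S)\coloneqq\Bra{\ol P^\eps\one_S,\one_{S^c}}\,.
\]
A measurable set $S$ has \emph{finite perimeter} if $\one_S\in BV(\mathring M)$;
we refer to \cite{AFP} for the basic theory. It then has a reduced boundary
$\partial^*S\subset\mathring M$ with outer unit conormal $\nu_S$, on which we
define
\[
\dd\ol A\coloneqq\ol a(\nu_S,\nu_S)^{1/2}\,\dd\Hm,\qquad
\nu\coloneqq\ol a(\nu_S,\nu_S)^{-1/2}\,\nu_S\,.
\]
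By the Gauss--Green formula, neither depends on the reference metric. For smooth
data, $\dd\ol A$ is the area form in \eqref{eq:SKJ}.

\begin{theorem}\label{thm:leading}
Let $S\subset M$ be measurable, and let $\eps\to0$.
\begin{enumerate}[(a)]
\item If $S$ has finite perimeter, then $T_\eps(S)=O(\sqrt\eps)$. Otherwise
$T_\eps(S)/\sqrt\eps\to\infty$.
\item If $S$ has finite perimeter and $\Hm$-almost every point of $\partial^*S$ is
a Lebesgue point, then
\[
T_\eps(S)=\sqrt{\frac\eps\pi}\;\ol A(\partial^*S)+o(\sqrt\eps)\,.
\]
\item If $S$ has finite perimeter and $(g_t)$ comes from a Lipschitz flow, then
\[
\liminf_{\eps\to0}\sqrt{\frac\pi\eps}\,T_\eps(S)\ge
\int_{\partial^*S}\Bigl(\int_0^1J_t^2\,\dd t\Bigr)^{1/2}\dd\Hm\,,
\]
where $J_t$ is the tangential Jacobian of $\Phi_0^t$ along $\partial^*S$.
\end{enumerate}
\end{theorem}

If each $g_t$ is continuous, (a) and (b) give the limit of $T_\eps(S)/\sqrt\eps$
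for \emph{every} measurable set. This covers $C^1$ flows, for which
$J_t=\abs{\nu_S}_t$ and the right-hand side of (c) equals $\ol A(\partial^*S)$.
Under Assumption~\ref{ass} alone, the coarea formula shows that (b) applies to
almost every superlevel set of any function in $W^{1,1}(M)$.

The next result asks for no regularity of the set, and none of the metrics in
time.

\begin{theorem}\label{thm:uniform}
Let $(g_t)$ be of class $C^\alpha$, $0<\alpha\le2$, and let $K\subset\mathring M$
be compact; if $\partial M=\varnothing$ one may take $K=M$. There are
$C,\eps_0>0$ such that
\[
\abs{T_\eps(S)-\ol T_\eps(S)}\le C\eps^{\alpha/2}\,\ol T_\eps(S)
\]
for all $0<\eps\le\eps_0$ and all measurable $S\subset K$.
\end{theorem}

For smooth metrics we can identify the difference. Regard $a_t$ as the function
$\xi\mapsto\abs\xi_t^2$ on $T^*M$, and let
$\{p,q\}=\partial_\xi p\cdot\partial_xq-\partial_xp\cdot\partial_\xi q$ be the
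Poisson bracket. The second and third terms of the Magnus series \cite{Magnus} of
these functions are
\begin{align*}
m_2&\coloneqq\frac12\int_{1>t_1>t_2>0}\{a_{t_1},a_{t_2}\}\,,\\
m_3&\coloneqq\frac16\int_{1>t_1>t_2>t_3>0}
\bigl(\{a_{t_1},\{a_{t_2},a_{t_3}\}\}+\{a_{t_3},\{a_{t_2},a_{t_1}\}\}\bigr)\,.
\end{align*}
We put $\kappa\coloneqq\frac3{16}m_2^2-\frac14m_3$.

\begin{theorem}\label{thm:next}
Let $(g_t)$ be smooth, and let $S$ lie in a compact subset of $\mathring M$.
\begin{enumerate}[(a)]
\item If $S$ has finite perimeter, then
\[
T_\eps(S)-\ol T_\eps(S)=\frac{\eps^{3/2}}{\sqrt\pi}
\int_{\partial^*S}\kappa(\nu)\,\dd\ol A+o(\eps^{3/2})\,.
\]
\item If $S$ is a compact, full-dimensional submanifold with smooth boundary, there
is a complete asymptotic expansion
$T_\eps(S)\sim\sqrt{\eps/\pi}\,\sum_{j\ge0}\beta_j\eps^j$, with
\[
\beta_0=\ol A(\partial S)\,,\qquad
\beta_1=\int_{\partial S}\Bigl(\kappa(\nu)+\frac16\partial_rH-\frac1{12}H^2\Bigr)
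\dd\ol A\,.
\]
Here $r$ is the signed $\ol g$-distance to $\partial S$, negative in $S$, and
$H=\ol\Delta r$ is the weighted mean curvature of its level sets.
\end{enumerate}
\end{theorem}

One might hope for a better exponent, for $K=M$ in the presence of a boundary, or
for a limit in Theorem~\ref{thm:leading}(c). All three are false.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item For each $\alpha\in(0,2]$ there are a family of class $C^\alpha$ on a circle,
smooth if $\alpha=2$, and an interval $S$ such that
$T_\eps(S)/\ol T_\eps(S)-1\sim c\,\eps^{\alpha/2}$ with $c>0$.
\item There are a smooth family on a cylinder with Neumann boundary and sets
$S_\eps$ such that $T_\eps(S_\eps)/\ol T_\eps(S_\eps)$ does not tend to $1$.
\item There is a steady, divergence-free Lipschitz field on the flat two-torus,
vanishing on a straight strip $S$, for which $T_\eps(S)/\sqrt\eps$ has no limit.
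\end{enumerate}
\end{proposition}

The theorems are proved in Section~\ref{sec:proof}, and the proposition in
Appendix~\ref{sec:examples}. We do not determine the size of the remainder for
sets that reach $\partial M$.

\section{Lagrangian coherent sets}

Under Neumann conditions, the Lagrangian coherence ratio of \cite[Sect.~4]{SKJ} is
\[
\tilde\rho_\eps(S)=2-\Bigl(\frac1{\omega(S)}+\frac1{\omega(S^c)}\Bigr)T_\eps(S)\,.
\]
On the basis of \eqref{eq:SKJ}, it is proposed there to regard area minimizers of
prescribed volume as the coherent sets of the low-diffusivity limit. An expansion
for fixed $S$ says nothing about maximizers of $\tilde\rho_\eps$, since these vary
with $\eps$. The following result closes this gap for global maximizers. Let $I(v)$
be the infimum of $\ol A(\partial^*S)$ over sets of finite perimeter and volume
$v$.

\begin{corollary}\label{cor:coherent}
Assume Neumann conditions, let each $g_t$ be continuous, and let $0<v<\omega(M)$.
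Then
\[
\sup_{\omega(S)=v}\tilde\rho_\eps(S)
=2-\Bigl(\frac1v+\frac1{\omega(M)-v}\Bigr)\sqrt{\frac\eps\pi}\,I(v)+o(\sqrt\eps)\,,
\]
the supremum being over all measurable sets. If $\eps_j\to0$ and sets $S_j$ of
volume $v$ attain it up to $o(\sqrt{\eps_j})$, then a subsequence of $\one_{S_j}$
converges in $L^1$ to some $\one_S$ with $\omega(S)=v$ and
$\ol A(\partial^*S)=I(v)$.
\end{corollary}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Overview}

The stochastic approximation in \cite{SKJ} relies on volume bounds for tubes
around $\partial S$, which general sets do not satisfy. We argue analytically, in
four steps.
\begin{enumerate}[(i)]
\item Energy estimates show that leakage is stable under changes of the metrics,
and they give the lower bounds.
\item On $\R^n$ we blow up the kernel at points of the reduced boundary. We also
show that symmetrizing the kernel cancels the first-order effect of the
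coefficients. This accounts for the rate $\eps$, rather than $\sqrt\eps$, when
$\alpha=2$.
\item Localization yields Theorems~\ref{thm:leading} and~\ref{thm:uniform} and the
corollary.
\item An expansion of $P^\eps$ in operator norm yields Theorem~\ref{thm:next}.
\end{enumerate}
Throughout, $\eps$ is small and $h\coloneqq\sqrt\eps$. We write
$\gamma_s(z)\coloneqq(4\pi s)^{-d/2}e^{-\abs z^2/4s}$ for $z\in\R^d$. Constants
$C,c>0$ do not depend on $\eps$ and may change from line to line.

\subsection{Step 1: Energy estimates}

\subsubsection{Changing the metrics}

Under Neumann conditions, constants and mass are preserved. Hence
\begin{equation}\label{eq:symmetry}
T_\eps(S)=\Bra{\one_S-P^\eps\one_S,\one_S}
=\tfrac12\norm{P^\eps\one_S-\one_S}_{L^1}=T_\eps(S^c)\,.
\end{equation}

\begin{lemma}\label{lem:compare}
Assume Neumann conditions. If two families of inverse metrics satisfy
$\lambda^{-1}a_t\le b_t\le\lambda a_t$ for all $t$, then their leakages satisfy
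$\lambda^{-1}T^a\le T^b\le\lambda T^a$, for every set and every $\eps>0$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be as in the Duhamel formula \eqref{eq:duhamel}, with
$f=f'=\one_S$. By \eqref{eq:energy} and \eqref{eq:symmetry},
\[
\eps\int_0^1\!\int_Ma_t(\dd u,\dd u)\,\dd t
=T^a-\tfrac12\norm{\one_S-u_1}_{L^2}^2\le T^a\,.
\]
The same holds for $b$, $v$ and $T^b$. Diagonalizing $a_t$ and $b_t$
simultaneously gives
\[
\abs{(a_t-b_t)(\xi,\xi')}\le(\lambda^{1/2}-\lambda^{-1/2})\,
a_t(\xi,\xi)^{1/2}\,b_t(\xi',\xi')^{1/2}.
\]
So \eqref{eq:duhamel} and the Cauchy--Schwarz inequality yield
$\abs{T^a-T^b}\le(\lambda^{1/2}-\lambda^{-1/2})\sqrt{T^aT^b}$, which is equivalent
to the claim.
\end{proof}

\subsubsection{A lower bound for the leakage}

We combine the Modica--Mortola argument \cite{Modica} with a functional built from
the Gaussian profile, in the spirit of \cite{BL}. Let $\mathcal N$ be the standard
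normal distribution function. Call $\mu\in C([0,1])$ a \emph{weight} if $\mu>0$ and
$\int_0^1\mu^2=1$. Given a weight, put
\[
\tau(t)\coloneqq\int_0^t\mu^2,\qquad
\Theta_t(u)\coloneqq\mathcal N\Bigl(\frac{\mathcal N^{-1}(u)}{\sqrt{1-\tau(t)}}\Bigr),
\qquad0\le t<1\,.
\]
Then $\Theta_t\in C^1([0,1])$ fixes $0$ and $1$, and
$0\le\Theta_t'\le(1-\tau(t))^{-1/2}$.

\begin{lemma}\label{lem:entropy}
Let $u_t=P_t^\eps\one_S$ and $0\le\chi\in C^\infty(M)$, with
$\supp\chi\subset\mathring M$ in the Dirichlet case. Then
\begin{equation}\label{eq:entropy}
\sqrt{\frac\eps\pi}\int_0^1\mu(t)\int_M\chi\,\abs{\dd\Theta_t(u_t)}_t\,\dd t
\le\int_{S^c}\chi u_1+\eps\int_0^1\!\int_M\abs{\dd\chi}_t\abs{\dd u_t}_t\,\dd t\,.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\tau<1$ and $u=\mathcal N(q)$ define
\[
F(\tau,u)\coloneqq\frac1{2\pi}\int_0^\tau
\frac{e^{-q^2/(2(1-s))}}{\sqrt{s(1-s)}}\,\dd s\,.
\]
Differentiating and using $q\sqrt{s/(1-s)}$ as the variable of integration, we find
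\[
F_u=1-2\mathcal N\Bigl(q\sqrt{\tfrac\tau{1-\tau}}\Bigr),\qquad
-F_\tau F_{uu}=\frac{e^{-q^2\tau/(1-\tau)}}{\pi(1-\tau)}\,.
\]
For $\tau=\tau(t)$ the last expression is $\Theta_t'(u)^2/\pi$. Also $F_\tau>0$ and
$\abs{F_u}\le1$, and $F\to0$ as $u\to0$ or $1$. Thus $0\le F\le\min(u,1-u)$.

For small $\delta>0$, the function $w=\delta+(1-2\delta)u$ takes values in
$[\delta,1-\delta]$. Testing its equation with $\chi F_u(\tau(t),w)$ gives, for
almost every $t$,
\begin{align*}
\frac{\dd}{\dd t}\int_M\chi F(\tau(t),w_t)
&=\int_M\chi\bigl(\mu^2F_\tau-\eps F_{uu}\abs{\dd w}_t^2\bigr)
-\eps\int_MF_u\,a_t(\dd w,\dd\chi)\\
&\ge2\mu\sqrt{\frac\eps\pi}\int_M\chi\abs{\dd\Theta_t(w)}_t
-\eps\int_M\abs{\dd\chi}_t\abs{\dd u}_t\,,
\end{align*}
by the inequality of arithmetic and geometric means. Integrate over compact
intervals exhausting $(0,1)$, and let $\delta\to0$ using Fatou's lemma. If $R$
denotes the last term of \eqref{eq:entropy}, twice the left-hand side of
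\eqref{eq:entropy} is at most $\int_M\chi\min(u_1,1-u_1)+R$. Finally,
\[
\min(u_1,1-u_1)\le\abs{u_1-\one_S}=2u_1\one_{S^c}+(\one_S-u_1)\,,
\]
and testing \eqref{eq:lade} with $\chi$ shows that $\int_M\chi(\one_S-u_1)\le R$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\eps_j\to0$ and $\one_{S_j}\to\one_S$ in $L^1$, and suppose that
$\ell\coloneqq\liminf_j\sqrt{\pi/\eps_j}\,T_{\eps_j}(S_j)$ is finite. Then $S$ has
finite perimeter. Moreover,
\[
\ell\ge\int_{\partial^*S}\Bigl(\int_0^1\theta_t^2\,\dd t\Bigr)^{1/2}\dd\Hm
\]
holds with $\theta_t=\abs{\nu_S}_t$ if each $g_t$ is continuous, and with
$\theta_t=J_t$ if $(g_t)$ comes from a Lipschitz flow.
\end{proposition}

\begin{proof}
The contractions $P_t^{\eps_j}$ converge strongly to the identity, so
$P_t^{\eps_j}\one_{S_j}\to\one_S$ in $L^2$. This has two consequences. First,
$f_{j,t}\coloneqq\Theta_t(P_t^{\eps_j}\one_{S_j})\to\one_S$ in $L^1$ for each
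$t<1$. Second, by \eqref{eq:energy} and the Cauchy--Schwarz inequality, the last
term of \eqref{eq:entropy} is $o(\sqrt{\eps_j})$. For
$0\le\chi\in C_c^\infty(\mathring M)$, Fatou's lemma therefore gives
\begin{equation}\label{eq:locallower}
\liminf_j\sqrt{\frac\pi{\eps_j}}\int_{S_j^c}\chi P^{\eps_j}\one_{S_j}
\ge\int_0^1\mu(t)\,\liminf_j\int_M\chi\abs{\dd f_{j,t}}_t\,\dd t\,.
\end{equation}
Take $\mu=1$, and $\chi\le1$ equal to $1$ on larger and larger compact sets. Lower
semicontinuity of the total variation shows that $S$ has perimeter at most
$\sqrt\Lambda\,\ell$.

In both special cases, the inner lower limit in \eqref{eq:locallower} is at least
$\int_{\partial^*S}\chi\theta_t\,\dd\Hm$. For continuous $g_t$ this is Reshetnyak's
theorem \cite[Thm.~2.38]{AFP}. For a Lipschitz flow, with $\Phi=\Phi_0^t$,
\[
\int_M\chi\abs{\dd f}_t=\int_M(\chi\circ\Phi^{-1})\,\abs{\dd(f\circ\Phi^{-1})}\,,
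\]
so the lower limit is at least $\int_{\partial^*\Phi(S)}\chi\circ\Phi^{-1}\,\dd\Hm$.
Bi-Lipschitz maps preserve points of density $0$ and $1$. By Federer's theorem
\cite[Thm.~3.61]{AFP}, $\partial^*\Phi(S)=\Phi(\partial^*S)$ up to $\Hm$-null sets,
and the area formula gives the assertion.

Adding finitely many of these inequalities, with $\sum_i\chi_i\le1$, we get
\[
\ell\ge\sum_i\int_{\partial^*S}\chi_i\int_0^1\mu_i(t)\theta_t\,\dd t\,\dd\Hm .
\]
This extends to indicator functions $\chi_i$ of disjoint compact sets, and then of
disjoint Borel sets. The claim follows, because $(\int_0^1\theta_t^2\,\dd t)^{1/2}$
is the supremum of $\int_0^1\mu\theta_t\,\dd t$ over a fixed countable dense set of
weights.
\end{proof}

\subsection{Step 2: Kernel estimates on \texorpdfstring{$\R^n$}{Rn}}

Here $(a_t)$ satisfies Assumption~\ref{ass} on $\R^n$, and $\omega$ is Lebesgue
measure. Let $p_\eps(x,y)$ be the kernel of $P^\eps$, and let $G(w,\cdot)$ be the
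centred Gaussian density with covariance $2\ol a(w)$.

\subsubsection{Blow-up at the reduced boundary}

The function $h^np_\eps(w+hx,w+hy)$ is the kernel, at diffusivity $1$, of the
family $a_t(w+h\,\cdot)$. At a Lebesgue point $w$ this family converges in
$L^1_{\mathrm{loc}}$ to the spatially constant family $a_t(w)$. By the Fourier
transform, the latter has kernel $G(w,x-y)$. So (P3) in
Appendix~\ref{sec:parabolic} gives
\begin{equation}\label{eq:blowup}
h^np_\eps(w+hx,w+hy)\to G(w,x-y)\qquad\text{for all }x,y\,.
\end{equation}
The next lemma turns such limits into surface integrals. Blow-up arguments of this
kind are used in \cite{MPPP} for the Euclidean heat kernel.

\begin{lemma}\label{lem:BV}
Let $E\subset\R^n$ be a bounded Borel set of finite perimeter, and let $k_h$ be
Borel functions with $\abs{k_h(x,y)}\le C\gamma_{Ch^2}(x-y)$. Then
$I_h\coloneqq h^{-1}\int_{E^c}\int_Ek_h(x,y)\,\dd y\,\dd x$ is bounded. Suppose also
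that, for $\Hm$-almost every $w\in\partial^*E$, we have
$h^nk_h(w+hx,w+hy)\to k_0(w,x-y)$ for all $x,y$. Then
\[
I_h\to\int_{\partial^*E}\int_{\R^n}k_0(w,z)\,(z\cdot\nu_E(w))_+\,\dd z\,\dd\Hm(w)\,.
\]
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^n)$, the Gauss--Green formula gives
\[
\int\psi(x)\bigl(\one_E(x-hz)-\one_E(x)\bigr)\dd x
=h\int_0^1\!\int_{\partial^*E}\psi(w+shz)\,z\cdot\nu_E(w)\,\dd\Hm(w)\,\dd s\,.
\]
Both sides are finite measures applied to $\psi$, so this holds for all bounded
Borel $\psi$. Choose $\psi(x)=\one_{E^c}(x)h^nk_h(x,x-hz)$ and integrate in $z$:
\[
I_h=\int_{\partial^*E}\int_0^1\!\int\one_{E^c}(w+shz)\,
h^nk_h\bigl(w+shz,w+(s-1)hz\bigr)\,z\cdot\nu_E\,\dd z\,\dd s\,\dd\Hm .
\]
The integrand is bounded by $C\abs z\gamma_C(z)$. For $w\in\partial^*E$ and $s>0$,
De Giorgi's theorem \cite[Thm.~3.59]{AFP} says that $z\mapsto\one_{E^c}(w+shz)$
converges locally in measure to the indicator function of $\{z\cdot\nu_E>0\}$.
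Dominated convergence finishes the proof.
\end{proof}

\subsubsection{Cancellation at the midpoint}

\begin{lemma}\label{lem:midpoint}
Suppose that $a_t\in C^{1,1}$ and $\eps\norm{\nabla^2a_t}_\infty\le\delta\le1$ for
all $t$. Then, with $C=C(n,\Lambda)$,
\[
\Bigl\lvert\frac{p_\eps(x,y)+p_\eps(y,x)}2
-h^{-n}G\Bigl(\frac{x+y}2,\frac{x-y}h\Bigr)\Bigr\rvert
\le C\delta\,\gamma_{C\eps}(x-y)\,.
\]
\end{lemma}

\begin{proof}
By scaling and translation, assume that $\eps=1$ and that the two points are $z$
and $-z$. By mollification and (P3), assume that $a$ is smooth in $(t,x)$ with
bounded derivatives. Landau's interpolation inequality gives
$\abs{\nabla a_t}\le C\sqrt\delta$. Consider the three families
\[
a_t^\pm(x)\coloneqq a_t(\pm x)\,,\qquad a_t^0(x)\coloneqq a_t(0)\,,
\]
with fundamental solutions $p^\bullet(t,x;s,y)$, $\bullet\in\{+,-,0\}$. At
$(1,z;0,-z)$ these equal $p_1(z,-z)$, $p_1(-z,z)$ and $G(0,2z)$, respectively. We
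must therefore estimate $p^++p^--2p^0$.

We use Levi's parametrix \cite[Ch.~1]{Friedman}. Put $\tau=t-s$ and
$B^\bullet=\tau^{-1}\int_s^ta_r^\bullet(y)\,\dd r$. Let $Z^\bullet(t,x;s,y)$ be the
Gaussian density in $x-y$ with covariance $2\tau B^\bullet$, so that $p^0=Z^0$. Let
\[
R^\pm\coloneqq\bigl(a_t^\pm(x)-a_t^\pm(y)\bigr):\nabla_x^2Z^\pm
+\divergence a_t^\pm(x)\cdot\nabla_xZ^\pm .
\]
With $(X*Y)(t,x;s,y)=\int_s^t\int X(t,x;r,w)Y(r,w;s,y)\,\dd w\,\dd r$, Levi's series
is
\[
p^\pm=Z^\pm+Z^\pm*R^\pm+Z^\pm*R^\pm*R^\pm+\cdots .
\]

Write $Y=\gamma_{2\Lambda\tau}(x-y)$. A derivative of the Gaussian of order $j$ in
$x$ and of any order in $B$ is $O(\tau^{-j/2}Y)$, also after multiplication by a
power of $\abs{x-y}/\sqrt\tau$. Since $\abs{B^\pm-B^0}\le C\sqrt\delta\abs y$ and
$\abs{B^++B^--2B^0}\le C\delta\abs y^2$, we obtain
\begin{gather*}
(1+\abs{x-y})\abs{R^\pm}\le C\sqrt\delta\,\tau^{-1/2}Y,\\
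\abs{Z^\pm-Z^0}\le C\sqrt\delta\,\abs y\,Y,\qquad
\abs{Z^++Z^--2Z^0}\le C\delta\abs y^2\,Y .
\end{gather*}
For the same reason, replacing $Z^\pm$ by $Z^0$ in the definition of $R^\pm$ costs
$O(\delta\abs y\tau^{-1/2}Y)$. After this replacement, the coefficients of $R^++R^-$
are $e(x)-e(y)$ and $\divergence e(x)$, where $e=a_t^++a_t^-$. As $e$ is even,
$\abs{\nabla e(x)}\le2\delta\abs x$. Hence
\[
\abs{R^++R^-}\le C\delta(1+\abs y)\,\tau^{-1/2}Y .
\]

By the semigroup property of $Y$ and Euler's beta integral, the term of Levi's
series with $k$ factors $R^\pm$ is at most $C^{k+1}\delta^{k/2}Y/\Gamma(1+k/2)$. So
the terms with $k\ge2$ add up to $O(\delta Y)$. For $k=1$,
\[
\sum_\pm Z^\pm*R^\pm=Z^0*(R^++R^-)+\sum_\pm(Z^\pm-Z^0)*R^\pm
=O\bigl(\delta(1+\abs y)Y\bigr)\,,
\]
where in the last sum we used $\abs w\le\abs y+\abs{w-y}$ for the intermediate
point. Altogether, $\abs{p^++p^--2p^0}\le C\delta(1+\abs z^2)\gamma_{2\Lambda}(2z)$
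at $(1,z;0,-z)$. This is at most $C\delta\gamma_{4\Lambda}(2z)$.
\end{proof}

\subsection{Step 3: Localization}

\subsubsection{From the manifold to a chart}

Every point of $M$ has a chart in which $\omega$ is Lebesgue measure: replace $x_n$
by an antiderivative of the density. We take its image to be a ball $U$ centred at
$0$ or, at boundary points, the half-ball $U\cap\{x_n\ge0\}$. We always assume that
the chart extends to a larger ball or half-ball.

Boundary charts are used only with Neumann conditions. There we extend functions
evenly and put $a_t(\iota x)=\iota\,a_t(x)\,\iota$, where $\iota$ is the reflection in
$\{x_n=0\}$. Solutions then become weak solutions in all of $U$. In either case we
extend $a_t$ from $U$ to a uniformly elliptic family on $\R^n$, with solution
operators $\tilde P_t^\eps$.

\begin{lemma}\label{lem:local}
Let $K'\subset U$ be compact. If $f\colon M\to[0,1]$ and
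$\tilde f\colon\R^n\to[0,1]$ are measurable and agree on $U$, then
$\abs{P^\eps f-\tilde P^\eps\tilde f}\le Ce^{-c/\eps}$ almost everywhere on $K'$. The
same holds for the adjoints. The constants depend only on $K'$, $U$ and the
ellipticity.
\end{lemma}

\begin{proof}
Choose balls with $K'\subset B_1\Subset B_2\Subset U$, and let
$q_t=\tilde P_t^\eps\one_{\R^n\setminus B_1}$. By \eqref{eq:aronson}, for small
$\eps$ we have $q_t\ge\frac12$ near $\partial B_2$ for all $t$, while
$q_1\le Ce^{-c/\eps}$ on $K'$. The solution $P_t^\eps f-\tilde P_t^\eps\tilde f$
vanishes initially in $B_2$ and has modulus at most $1$. By the weak maximum
principle, its modulus is at most $2q_t$ in $B_2$. The adjoints are the solution
operators of the time-reversed family.
\end{proof}

\subsubsection{The leading order}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
Proposition~\ref{prop:lower} with $S_j=S$ gives (c) and the second half of (a).

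Let $S$ have finite perimeter, and assume Neumann conditions. Let $\chi\ge0$ be
smooth and supported in one chart, and extend $\chi$ and $S$ evenly if this is a
boundary chart. Let $E=S\cap U'$, where $U'$ is a ball with
$\supp\chi\subset U'\Subset U$. Then $E$ has finite perimeter. In a boundary chart,
$\{x_n=0\}\cap U'$ carries none of it, because the traces from the two sides agree.
By Lemma~\ref{lem:local},
\[
\int_{S^c}\chi P^\eps\one_S=\int_{E^c}\int_E\chi(x)p_\eps(x,y)\,\dd y\,\dd x
+O(e^{-c/\eps})\,,
\]
with a factor $\frac12$ on the right in a boundary chart. This is $O(h)$ by
\eqref{eq:aronson} and Lemma~\ref{lem:BV}. Under the hypothesis of (b),
\eqref{eq:blowup} lets us take $k_0=\chi(w)G(w,z)$ in that lemma. Since
$\int G(w,z)(z\cdot\xi)_+\,\dd z=(\ol a(\xi,\xi)/\pi)^{1/2}$, we obtain
\begin{equation}\label{eq:locallimit}
\sqrt{\frac\pi\eps}\int_{S^c}\chi P^\eps\one_S\to\int_{\partial^*S}\chi\,\dd\ol A\,.
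\end{equation}
A partition of unity completes the Neumann case.

The Dirichlet leakage is at most the Neumann leakage, which gives the upper bounds
in (a) and (b). The proof of \eqref{eq:locallimit} still applies to
$\chi\in C_c^\infty(\mathring M)$, and $\chi\uparrow1$ gives the lower bound in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coherent}]
Let $\eps_j\to0$ be arbitrary and let $S_j$ be as in the statement.
Theorem~\ref{thm:leading}(b), applied to each competitor, gives
\begin{equation}\label{eq:limsup}
\limsup_j\sqrt{\pi/\eps_j}\,T_{\eps_j}(S_j)\le I(v)<\infty\,.
\end{equation}
Let $T^0$ be the leakage for the time-independent reference metric. By
Lemma~\ref{lem:compare}, $T^0_{\eps_j}(S_j)\le C\sqrt{\eps_j}$. Apply
Lemma~\ref{lem:entropy} to this metric with $\chi=\mu=1$. It yields times
$t_j\in(0,\frac12)$ for which the functions $f_j=\Theta_{t_j}(u_{t_j})$ are bounded
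in $W^{1,1}$. By the spectral theorem, $T_\eps^0$ is nondecreasing in $\eps$. So
\eqref{eq:symmetry} gives
\[
\norm{f_j-\one_{S_j}}_{L^1}\le\sqrt2\,\norm{u_{t_j}-\one_{S_j}}_{L^1}
=2\sqrt2\,T^0_{t_j\eps_j}(S_j)\to0\,.
\]
By Rellich's theorem, a subsequence of $\one_{S_j}$ converges in $L^1$ to some
$\one_S$ with $\omega(S)=v$. Along it, Proposition~\ref{prop:lower} gives
\[
I(v)\le\ol A(\partial^*S)\le\liminf_j\sqrt{\pi/\eps_j}\,T_{\eps_j}(S_j)\,.
\]
Together with \eqref{eq:limsup}, this proves both claims.
\end{proof}

\subsubsection{The uniform estimate}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
All constants below are independent of $S$. Assume Neumann conditions first. We may
suppose that $\omega(S^c)\ge c$. Indeed, if $\partial M\ne\varnothing$ then
$S^c\supset M\setminus K$. Otherwise we take $K=M$ and use \eqref{eq:symmetry} to
exchange $S$ and $S^c$ if necessary. The spectral gap $\lambda_1>0$ of $-\ol\Delta$
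then gives
\begin{equation}\label{eq:gap}
\ol T_\eps(S)\ge(1-e^{-\eps\lambda_1})\frac{\omega(S)\omega(S^c)}{\omega(M)}
\ge c\,\eps\,\omega(S)\,.
\end{equation}

Extend $a_t$ across $\partial M$, and mollify it at scale $h$ with an even kernel,
using charts and a partition of unity. This produces a family $b_t$ with
\[
\norm{a_t-b_t}_\infty\le C\eps^{\alpha/2},\qquad
\norm{b_t}_{C^2}\le C\eps^{\alpha/2-1}.
\]
By Lemma~\ref{lem:compare}, passing from $a$ to $b$ changes $T_\eps(S)$ and
$\ol T_\eps(S)$ by factors $1+O(\eps^{\alpha/2})$. So we may work with $b$.

Cover $K$ by finitely many compact subsets of interior charts. In each chart, extend
$b_t$ to $\R^n$ by interpolating to the identity matrix with a fixed cutoff.
Lemma~\ref{lem:midpoint} applies to this family and to its time average, with
$\delta=C\eps^{\alpha/2}$ and with the same $G$. The averaged kernel $\ol p_\eps$ is
symmetric. Using the lower bound in \eqref{eq:aronson}, we get
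\[
\bigl\lvert\tfrac12\bigl(p_\eps(x,y)+p_\eps(y,x)\bigr)-\ol p_\eps(x,y)\bigr\rvert
\le C\eps^{\alpha/2}\,\ol p_{C\eps}(x,y)\,.
\]
Integrate over $y\in S^c\cap U$ and apply Lemma~\ref{lem:local} to each term. Almost
everywhere on $K$,
\[
\bigl\lvert\tfrac12\bigl(P^\eps+(P^\eps)^*\bigr)\one_{S^c}-\ol P^\eps\one_{S^c}\bigr\rvert
\le C\eps^{\alpha/2}\,\ol P^{C\eps}\one_{S^c}+Ce^{-c/\eps}.
\]
Integration over $S$ and \eqref{eq:symmetry} yield
\[
\abs{T_\eps(S)-\ol T_\eps(S)}\le C\eps^{\alpha/2}\,\ol T_{C\eps}(S)
+Ce^{-c/\eps}\omega(S)\,.
\]
Lemma~\ref{lem:compare} gives $\ol T_{C\eps}\le C\ol T_\eps$, and \eqref{eq:gap}
absorbs the last term.

Finally, $T_\eps(S)=\int_S(P^\eps)^*\one_{S^c}$. By Lemma~\ref{lem:local}, its
Dirichlet and Neumann values differ by at most $Ce^{-c/\eps}\omega(S)$, and likewise
for $\ol T_\eps(S)$. By \eqref{eq:gap}, the Dirichlet case follows.
\end{proof}

\subsection{Step 4: Higher-order terms}

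We now assume the hypotheses of Theorem~\ref{thm:next}. Extend $\omega$ and $(g_t)$
smoothly to a closed manifold containing $M$. By Lemma~\ref{lem:local}, this changes
$T_\eps(S)$ and $\ol T_\eps(S)$ by $O(e^{-c/\eps})$. So we assume that
$\partial M=\varnothing$.

For a differential operator $Q$ of order at most $m$, the symbol $\sigma_m(Q)$ is
obtained from its part of order $m$ by replacing $\partial_j$ with $\xi_j$. Thus
$\sigma_2(\Delta_t)=a_t$, and commutators correspond to Poisson brackets. We write
$\ad_LQ=[L,Q]$.

\subsubsection{Averaging in operator norm}

\begin{proposition}\label{prop:expansion}
There are differential operators $D_k$ of order at most $3k/2$, with $D_0=I$ and
$D_1=0$, such that for every $N$
\[
\Bigl\lVert P^\eps-\sum_{k=0}^N\eps^kD_k\ol P^\eps\Bigr\rVert_{L^2\to L^2}
=O(\eps^{(N+1)/4})\,.
\]
For $k\ge1$, both $D_k$ and $D_k^*$ annihilate constants. Moreover $D_2^*=-D_2$, and
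\[
\sigma_4\bigl(D_3-\tfrac12[\ol\Delta,D_2]\bigr)=m_3\,,\qquad
\sigma_6(D_4)=\tfrac12m_2^2\,.
\]
\end{proposition}

In particular $\norm{P^\eps-\ol P^\eps}_{L^2\to L^2}=O(\sqrt\eps)$. This is an
averaging result for non-smooth data of the kind asked about in
\cite[Sect.~3]{SKJ}.

\begin{proof}
The operators $L_t=t^{-1}\int_0^t\Delta_r\,\dd r$, with $L_0=\Delta_0$, form a smooth
family of weighted Laplacians. Elliptic regularity and the spectral theorem give
$\norm{e^{sL_t}}_{H^p\to H^q}\le Cs^{-(q-p)/2}$ for integers $p\le q$, uniformly in
$t$ and $0<s\le1$. Let $Q$ range over a bounded family of differential operators of
order at most $m$, and let $0\le r\le1$. The $j$th derivative of
$e^{rsL_t}Qe^{(1-r)sL_t}$ in $r$ is $s^je^{rsL_t}(\ad_{L_t}^jQ)e^{(1-r)sL_t}$. Here
$\ad_{L_t}^jQ$ has order at most $m+j$, and one of $r$, $1-r$ is at least $\frac12$.
Taylor's formula therefore gives, for $q\ge0$,
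\begin{equation}\label{eq:commute}
e^{rsL_t}Qe^{(1-r)sL_t}=\sum_{j<l}\frac{(rs)^j}{j!}(\ad_{L_t}^jQ)\,e^{sL_t}
+O_{L^2\to H^q}\bigl(s^{(l-m-q)/2}\bigr)\,.
\end{equation}
Now put $s=\eps t$ and $E_t=e^{\eps tL_t}$. On smooth functions, Duhamel's formula
gives $\partial_tE_t=\eps\int_0^1e^{rsL_t}\Delta_te^{(1-r)sL_t}\,\dd r$. Hence
\begin{equation}\label{eq:dE}
\partial_tE_t=\sum_{j<l}\frac{\eps^{j+1}}{(j+1)!}(\ad_{tL_t}^j\Delta_t)E_t
+O_{L^2\to H^q}\bigl(t^{-1}s^{(l-q)/2}\bigr)\,.
\end{equation}

Define $D_0(t)=I$ and, for $k\ge1$, $D_k(0)=0$ and
\begin{equation}\label{eq:recursion}
D_k'(t)=[\Delta_t,D_{k-1}(t)]
-\sum_{j=1}^{k-1}\frac1{(j+1)!}D_{k-1-j}(t)\ad_{tL_t}^j\Delta_t\,.
\end{equation}
By induction, $t^{-k}D_k(t)$ is a bounded family of order at most $3k/2$, because
$\frac32(k-1)+1$ and $\frac32(k-1-j)+j+2$ are at most $\frac32k$. Also, $D_k(t)$ is a
combination of integrals of products of $k$ operators $\Delta_r$. This gives the
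claim about constants.

Let $U_t=\sum_{k\le N}\eps^kD_k(t)E_t$. In $(\partial_t-\eps\Delta_t)U_t$, insert
\eqref{eq:dE} into the $k$th term, with $l=N+1-k$ and $q=\lfloor3k/2\rfloor$. By
\eqref{eq:recursion} the powers $\eps^0,\dots,\eps^N$ cancel, and in $L^2$ operator
norm
\[
(\partial_t-\eps\Delta_t)U_t=-\eps^{N+1}D_{N+1}'(t)E_t
+\sum_{k\le N}O\bigl(t^{-1}s^{k/4+(N+1-k)/2}\bigr)
=O\bigl(t^{-1}(\eps t)^{(N+1)/4}\bigr)\,.
\]
We have $U_0=I$, and the evolution \eqref{eq:lade} contracts $L^2$. Integration in $t$
gives the expansion, with $D_k=D_k(1)$.

It remains to identify the first terms. The recursion gives $D_1=0$ and
$D_2=\frac12\int_{t_1>t_2}[\Delta_{t_1},\Delta_{t_2}]$, which is antisymmetric and has
symbol $m_2$. Modulo operators of order five, $D_4'(t)=D_2(t)D_2'(t)$, so
$\sigma_6(D_4)=\frac12m_2^2$. Finally, let
$X=[\Delta_{t_1},[\Delta_{t_2},\Delta_{t_3}]]$ and
$Y=[\Delta_{t_3},[\Delta_{t_2},\Delta_{t_1}]]$. The Jacobi identity reads
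$[\Delta_{t_2},[\Delta_{t_1},\Delta_{t_3}]]=X-Y$. With integrals over
$1>t_1>t_2>t_3>0$, we find
\[
D_3=\int\Bigl(\frac12X-\frac16(2Y-X)\Bigr),\qquad[\ol\Delta,D_2]=\int(X-Y)\,.
\]
So $D_3-\frac12[\ol\Delta,D_2]=\frac16\int(X+Y)$, which has symbol $m_3$.
\end{proof}

The term $\eps^2D_2\ol P^\eps$ is almost antisymmetric. Indeed, for real $f$,
\[
\Bra{D_2\ol P^\eps f,f}=\tfrac12\Bra{(D_2\ol P^\eps-\ol P^\eps D_2)f,f}\,.
\]
We expand $\ol P^\eps D_2$ by \eqref{eq:commute} with $r=t=1$ and $l=N-1$, and we put
\[
Q_k\coloneqq D_k-\frac1{2(k-2)!}\ad_{\ol\Delta}^{k-2}D_2\,,\qquad k\ge3\,.
\]
Then $Q_k$ has order at most $3k/2$ and $Q_k1=Q_k^*1=0$. Also $\sigma_4(Q_3)=m_3$ and
$\sigma_6(Q_4)=\frac12m_2^2$. By \eqref{eq:symmetry}, for every $N\ge3$,
\begin{equation}\label{eq:master}
T_\eps(S)-\ol T_\eps(S)=\sum_{k=3}^N\eps^k\Bra{Q_k\ol P^\eps\one_S,\one_{S^c}}
+O(\eps^{(N+1)/4})\,.
\end{equation}

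\subsubsection{Sets of finite perimeter}

\begin{lemma}\label{lem:symbol}
If $Q$ has order at most $m$, where $m\ge2$, and $S$ has finite perimeter, then
\[
\eps^{(m-1)/2}\Bra{Q\ol P^\eps\one_S,\one_{S^c}}\to
\gamma_1^{(m-2)}(0)\int_{\partial^*S}\sigma_m(Q)(\nu)\,\dd\ol A\,,
\]
where $\gamma_1$ is the one-dimensional kernel.
\end{lemma}

\begin{proof}
By \cite[Thm.~2.30]{BGV}, up to an error whose $C^m$ norm is bounded by any
prescribed power of $\eps$, the kernel of $\ol P^\eps$ is a finite sum
\[
(4\pi\eps)^{-n/2}e^{-d_{\ol g}(x,y)^2/4\eps}\sum_{j\ge0}\eps^j\varphi_j(x,y)\,.
\]
The $\varphi_j$ are smooth and supported near the diagonal, and
$\varphi_0(w,w)=\det\ol a(w)^{-1/2}$ in our charts. Let $\chi$ be supported in a
chart, and let $k_h$ be the result of applying $\chi(x)h^mQ_x$ to this sum. It
satisfies the hypotheses of Lemma~\ref{lem:BV} with
$k_0=\chi(w)\,\sigma_m(Q)(w,\partial_z)G(w,z)$. Since $\ol a(\nu,\nu)=1$, the Fourier
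transform shows that the image of $\sigma_m(Q)(\partial_z)G\,\dd z$ under
$z\mapsto z\cdot\nu$ has density $\sigma_m(Q)(\nu)\gamma_1^{(m)}$. Now use
$\nu_S\,\dd\Hm=\nu\,\dd\ol A$ and
$\int_0^\infty r\gamma_1^{(m)}(r)\,\dd r=\gamma_1^{(m-2)}(0)$, and sum over a
partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}(a)]
Take $N=6$ in \eqref{eq:master}, so that the error is $O(\eps^{7/4})$. The operators
$Q_3,\dots,Q_6$ have orders at most $4,6,7,9$. By Lemma~\ref{lem:symbol}, the terms
$k=5,6$ are $O(\eps^2)$. The terms $k=3,4$ contribute
\[
\eps^{3/2}\int_{\partial^*S}\Bigl(\gamma_1''(0)\,m_3
+\tfrac12\gamma_1^{(4)}(0)\,m_2^2\Bigr)(\nu)\,\dd\ol A+o(\eps^{3/2})\,.
\]
Finally, $\gamma_1''(0)=-1/(4\sqrt\pi)$ and $\gamma_1^{(4)}(0)=3/(8\sqrt\pi)$.
\end{proof}

\subsubsection{Smooth sets}

\begin{proof}[Proof of Theorem~\ref{thm:next}(b)]
Use normal coordinates $(r,y)$ in a tube around $\partial S$. There
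$\omega=\varrho\,\dd r\,\dd\ol A$ with $\partial_r\varrho=H\varrho$. Let
$\Psi_s(r)=\int_r^\infty\gamma_s$, with the one-dimensional kernel. For smooth $\phi$,
\begin{align*}
(\partial_s-\ol\Delta)\Psi_s(r)&=H\gamma_s(r)\,,\\
(\partial_s-\ol\Delta)\bigl(s^j\gamma_s(r)\phi\bigr)
&=s^{j-1}\gamma_s(r)\bigl(j+r\partial_r+\tfrac12rH\bigr)\phi
-s^j\gamma_s(r)\,\ol\Delta\phi\,.
\end{align*}
We solve $(j+r\partial_r+\frac12rH)\phi_j=f_j$, where $f_1=-H$ and
$f_j=\ol\Delta\phi_{j-1}$ for $j\ge2$. Smooth solutions are given by
\[
(\varrho^{1/2}\phi_j)(r,y)=\int_0^1\theta^{j-1}(\varrho^{1/2}f_j)(\theta r,y)\,\dd\theta\,.
\]
With a cutoff $\zeta$ supported in the tube and equal to $1$ near $\partial S$, let
\[
u_s^N\coloneqq\one_S+\zeta\Bigl(\Psi_s(r)-\one_S+\gamma_s(r)\sum_{j=1}^Ns^j\phi_j\Bigr).
\]
This function is smooth for $s>0$ and tends to $\one_S$ in $L^2$ as $s\to0$. Up to
exponentially small terms,
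$(\partial_s-\ol\Delta)u_s^N=-s^N\zeta\gamma_s(r)\ol\Delta\phi_N$. Duhamel's formula
gives $\norm{\ol P^\eps\one_S-u_\eps^N}_{H^l}=O(\eps^{N-l/2})$ for $N\ge l$.

The functions $f=\ol P^\eps\one_S-\one_S$ and $f=Q_k\ol P^\eps\one_S$ have mean zero,
so $\Bra{f,\one_{S^c}}=\frac12\Bra{f,\sgn r}$. On the right, replace
$\ol P^\eps\one_S$ by $u_\eps^N$ and recall that $Q_k1=0$. Up to an arbitrarily high
power of $\eps$, this expresses $\ol T_\eps(S)$ and each summand in
\eqref{eq:master} as a finite sum of integrals
\[
\int\Psi_\eps(\abs r)\,\psi(r)\,\dd r\qquad\text{and}\qquad
\eps^j\int\sgn(r)\,\gamma_\eps(r)\,\psi(r)\,\dd r\,,
\]
with $j\in\Z$ and $\psi\in C_c^\infty(\R)$. Expand $\psi$ at $0$. Only even powers of
$r$ contribute to the first integral, and only odd powers to the second. So both have
complete expansions in odd powers of $\sqrt\eps$, and hence so has $T_\eps(S)$. By
Theorem~\ref{thm:leading}, the expansion starts with
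$\sqrt{\eps/\pi}\,\ol A(\partial S)$.

For the weighted manifold $(M,\ol g,\omega)$, \cite[Thm.~1.1]{ARR} states that
\[
\ol T_\eps(S)=\sqrt{\frac\eps\pi}\int_{\partial S}
\Bigl(1+\frac\eps{12}\bigl(2\partial_rH-H^2\bigr)\Bigr)\dd\ol A+o(\eps^2)\,.
\]
Adding part (a) gives $\beta_1$.
\end{proof}

\appendix

\section{Counterexamples}\label{sec:examples}

We prove Proposition~\ref{prop:sharp}. Let $\eta(t)=-\cos2\pi t$, which has mean
zero. If a continuous function $f$ is symmetric about $\frac12$ and strictly
increasing on $[0,\frac12]$, then $\int_0^1\eta f>0$.

\begin{proof}[Proof of (a)]
Let $M=\R/4\Z$, $S=[0,2]$ and $a_t=1+\eta(t)\phi(x)$. Here
$\phi=\abs x^\alpha\zeta$, with a cutoff $0\le\zeta\le1$ that is supported in $(-1,1)$
and equals $1$ near $0$. Then $\ol a=1$. Let $u$ and $\ol u$ be the two solutions
starting from $\one_S$. On $\supp\phi$ we have
$\partial_x\ol u_t=\gamma_{\eps t}+O(e^{-c/\eps})$. Testing the equation for
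$u-\ol u$ with $u-\ol u$ gives
\[
\eps\iint\abs{\partial_x(u-\ol u)}^2\le C\eps\iint\phi^2\abs{\partial_x\ol u}^2
=O(\eps^{\alpha+1/2})\,.
\]
By \eqref{eq:duhamel} and the Cauchy--Schwarz inequality,
\begin{align*}
T_\eps(S)-\ol T_\eps(S)
&=\eps\int_0^1\eta\int\phi\,\partial_xu_t\,\partial_x\ol u_{1-t}\,\dd x\,\dd t\\
&=\eps\int_0^1\eta\int_\R\abs x^\alpha\gamma_{\eps t}\gamma_{\eps(1-t)}\,\dd x\,\dd t
+O(\eps^{\alpha+1/2})\,.
\end{align*}
We have $\gamma_{\eps t}\gamma_{\eps(1-t)}=(4\pi\eps)^{-1/2}\gamma_{\eps t(1-t)}$. So
the main term is a positive multiple of
$\eps^{(1+\alpha)/2}\int_0^1\eta(t)(t(1-t))^{\alpha/2}\,\dd t$, and this integral is
positive. Finally, $\ol T_\eps(S)\sim2\sqrt{\eps/\pi}$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\eps=1$ on the half-plane $\{y>0\}$, with Neumann conditions and
$\abs\xi_t^2=\xi_1^2+\xi_2^2+2\theta\eta(t)\xi_1\xi_2$, where $\abs\theta<1$. The
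average is Euclidean. Let $\mathcal E_\theta(f)=\Bra{f-P^1f,f}$. By
\eqref{eq:duhamel} and the energy estimate used in (a),
\[
\frac{\dd}{\dd\theta}\Big|_{\theta=0}\mathcal E_\theta(f)
=\int_0^1\eta(t)B(u_t,u_{1-t})\,\dd t\,,\qquad
B(u,v)\coloneqq\int_{\{y>0\}}(u_xv_y+u_yv_x)\,,
\]
where $u_t$ is the Euclidean Neumann heat flow of $f$. We choose
\[
u_t=\gamma_{1+t}(x)\gamma_{1+t}(y)+\gamma_{1+t}'(x)\gamma_{2+t}(y)\,.
\]
By parity in $x$, only the two mixed terms contribute to $B(u_t,u_{1-t})$. Using
\[
\int_\R\gamma_{1+t}'\gamma_{2-t}'=-\gamma_3''(0)>0\,,\qquad
\int_0^\infty(\gamma_r\gamma_s'-\gamma_r'\gamma_s)
=\frac1{4\pi\sqrt{rs}}\,\frac{s-r}{s+r}\,,
\]
we find $B(u_t,u_{1-t})=c\,(\psi(t)+\psi(1-t))$ with $c>0$ and
$\psi(t)=t/\sqrt{4-t^2}$. Since $\psi$ is strictly convex on $[0,1]$, this function
decreases strictly on $[0,\frac12]$. The derivative above is therefore negative.

Fix $\theta$ with $\mathcal E_\theta\ne\mathcal E_0$. By polarization, a bounded
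quadratic form on $L^2$ is determined by its values on indicator functions of bounded
sets. So $\mathcal E_\theta(\one_E)\ne\mathcal E_0(\one_E)$ for some bounded set $E$.
Use the same coefficients on $M=(\R/\Z)\times[0,1]$, and let $S_\eps=\sqrt\eps\,E$.
Scaling and Lemma~\ref{lem:local} give
$T_\eps(S_\eps)/\eps\to\mathcal E_\theta(\one_E)$ and
$\ol T_\eps(S_\eps)/\eps\to\mathcal E_0(\one_E)>0$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $M=(\R/2\pi\Z)^2$ and $S=\{-\pi\le y\le0\}$. Take $\ell_k=2^{-k^2}$, a nonzero
function $0\le\psi\in C_c^\infty((1,2))$ and a small $\theta>0$. We let rows of eddies
accumulate at $\partial S$:
\[
V=\theta\,(-\partial_y,\partial_x)\sum_{k\ge1}\ell_k^2\,\psi(y/\ell_k)\sin(x/\ell_k)\,.
\]
The rows are disjoint. The field is Lipschitz, divergence-free and supported in
$\{0\le y\le1\}$, where $\abs V\le C\theta y$. Constants here do not depend on
$\theta$.

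Let $U(t,s)$ be the solution operators of \eqref{eq:ADE}, which contract $L^2$. Let
$u_t=U(t,0)\one_S$ and $u_t^0=e^{\eps t\Delta}\one_S$. The leakage of $u^0$ is
$T_\eps^0\sim4\sqrt{\pi\eps}$. Put $W_t=V\cdot\nabla u_t^0$. For $0\le y\le1$ we have
$0\le-\partial_yu_t^0\le C\gamma_{\eps t}(y)$, and hence
\begin{equation}\label{eq:W}
\abs{W_t}\le C\theta\,e^{-y^2/8\eps}\,\one_{\supp V}\,.
\end{equation}
We have $\frac{\dd}{\dd t}\Bra{u_t,u_{1-t}^0}=\Bra{u_t,W_{1-t}}$ and
$u_t=u_t^0-\int_0^tU(t,s)W_s\,\dd s$. Moreover $\Bra{u_t^0,W_{1-t}}=0$, since $W$ has
mean zero in $x$. As $S$ is invariant under the flow, it follows that
\begin{equation}\label{eq:excess}
T_\eps(S)-T_\eps^0=\iint_{0<s<t<1}\Bra{U(t,s)W_s,W_{1-t}}\,\dd s\,\dd t\,.
\end{equation}

Along $\eps=\ell_k\ell_{k+1}$ we have $\ell_{k+1}\ll\sqrt\eps\ll\ell_k$, and $V=0$ for
$2\ell_{k+1}\le y\le\ell_k$. So \eqref{eq:W} gives
$\sup_t\norm{W_t}_{L^2}^2=o(\sqrt\eps)$, and \eqref{eq:excess} is $o(\sqrt\eps)$.

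Now let $\eps=\ell_k^2$. By \eqref{eq:W}, $\norm{W_t}_{L^2}\le C\theta\eps^{1/4}$, and
\[
\abs{V\cdot\nabla e^{\eps r\Delta}W_s}\le C\theta^2r^{-1/2}e^{-cy^2/\eps},
\qquad0<r\le1\,.
\]
By Duhamel's formula, replacing $U(t,s)$ by $e^{\eps(t-s)\Delta}$ in
\eqref{eq:excess} therefore costs at most $C\theta^3\sqrt\eps$. After this replacement
the rows decouple, since they have different frequencies in $x$. Each row contributes
a nonnegative amount, because $\psi\ge0$ and $\partial_yu^0\le0$. By scaling, the
$k$th row contributes $(c_0+o(1))\theta^2\sqrt\eps$, where
\[
c_0=\pi\iint_{0<s<t<1}e^{s-t}\int_\R
\bigl(\gamma_{t-s}*(\psi\gamma_s)\bigr)\,\psi\gamma_{1-t}\,\dd y\,\dd s\,\dd t>0\,.
\]
For small $\theta$, the lower limit of $T_\eps(S)/\sqrt\eps$ along this sequence
exceeds $4\sqrt\pi$, which is its limit along the first sequence.
\end{proof}

\section{Parabolic PDEs}\label{sec:parabolic}

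The following standard facts hold under Assumption~\ref{ass}.

\medskip\noindent\textbf{(P1)}
Let $\mathcal V=H^1$ for Neumann conditions and $\mathcal V=H_0^1$ for Dirichlet
conditions. For each initial value $f\in L^2$, equation \eqref{eq:lade} has a unique
solution $u\in L^2(0,1;\mathcal V)\cap H^1(0,1;\mathcal V')$. The operators $P_t^\eps$
are positive contractions on every $L^p$, and the Dirichlet operators are dominated by
the Neumann ones; see \cite{ADO}. The adjoint of $P^\eps$ is the time-$1$ operator of
the family $(a_{1-t})$. Testing with $u$ gives
\begin{equation}\label{eq:energy}
\eps\int_0^1\!\int_M\abs{\dd u_t}_t^2\,\dd t
=\tfrac12\bigl(\norm f_{L^2}^2-\norm{u_1}_{L^2}^2\bigr)\,.
\end{equation}
For $f\in\mathcal V$, testing with $u-f$ gives
$\norm{u_t-f}_{L^2}^2\le C\eps\norm{\dd f}_{L^2}^2$. Thus $P_t^\eps\to I$ strongly as
$\eps\to0$.

Let $a$ and $b$ be two families. Let $u$ solve the equation for $a$ with $u_0=f$, and
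let $v$ solve $\partial_tv=-\eps\divergence_\omega(b_t\,\dd v)$ with $v_1=f'$.
Differentiating $\Bra{u_t,v_t}$ gives
\begin{equation}\label{eq:duhamel}
\Bra{(P_b^\eps-P_a^\eps)f,f'}=\eps\int_0^1\!\int_M(a_t-b_t)(\dd u_t,\dd v_t)\,\dd t\,,
\end{equation}
where $P_a^\eps$ and $P_b^\eps$ are the two time-$1$ operators. All of this also holds
on $\R^n$ and on half-spaces.

\medskip\noindent\textbf{(P2)}
On $\R^n$, the operator $P_t^\eps$ has a kernel $p_{\eps,t}(x,y)$ that integrates to
$1$ in each variable. The theorems of Aronson and Nash \cite{Aronson,FS} state that
\begin{equation}\label{eq:aronson}
C^{-1}\gamma_{\eps t/C}(x-y)\le p_{\eps,t}(x,y)\le C\gamma_{C\eps t}(x-y)\,,
\end{equation}
and that $p_{1,1}$ is H\"older continuous in $(x,y)$. The constants and the exponent
depend only on $n$ and $\Lambda$.

\medskip\noindent\textbf{(P3)}
If families on $\R^n$ with a common $\Lambda$ converge in
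$L^1_{\mathrm{loc}}([0,1]\times\R^n)$, then their kernels $p_{1,1}$ converge locally
uniformly. Indeed, \eqref{eq:energy} and \eqref{eq:duhamel} give
$\norm{(P_b^1-P_a^1)f}_{L^2}\le C\norm{(a-b)\,\dd u}_{L^2([0,1]\times\R^n)}$. So the
operators converge strongly, by dominated convergence. The kernels are precompact by
(P2) and the Arzel\`a--Ascoli theorem, and the claim follows.

\end{document}
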